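\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb P}
\newcommand{\cc}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\MS}{\mathcal MS}
\newcommand{\MO}{\mathcal MO}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sHom}{\mathcal Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title[Minimality of Hecke curves]{A short proof of the minimality of\\
symplectic and orthogonal Hecke curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

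\begin{abstract}
Choe, Chung and Lee showed that, on the moduli spaces of symplectic and
orthogonal bundles over a curve, the rational curves of least degree through a
general point are the symplectic and orthogonal Hecke curves. We give a short
proof which treats the two cases together. It finds a subsheaf of colength at
most two common to all the bundles on such a rational curve, and concludes by
linear algebra. The rational curves are not assumed to avoid the singular
locus, and the genus bound in the orthogonal case drops from $5$ to $4$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth projective complex curve $C$ of genus $g\ge 2$. On the moduli
space $SU_C(n,d)$ of semistable vector bundles of rank $n$ with fixed
determinant of degree $d$, the Hecke transformations of Narasimhan and Ramanan
\cite{NR} produce rational curves called Hecke curves. Sun \cite{Sun} showed
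that, apart from some cases of low genus, these are exactly the rational curves
of least degree through a general point.

Let $L$ be a line bundle of degree $\ell$ on $C$, and write $\MS_C(n,L)$ and
$\MO_C(n,L)$ for the moduli spaces of semistable $L$-valued symplectic and
orthogonal bundles of rank $n$. Choe, Chung and Lee \cite{CCL} constructed
Hecke curves on these spaces and extended Sun's theorem to them. Our purpose is
to give a simpler proof of their result, in the following form. Degrees are
measured as in \cite{CCL}; see Definition \ref{degree}.

\begin{theorem}\label{main}
Let $\M$ be either $\MS_C(n,L)$ with $g\ge3$ and $n\ge4$, or a component of
$\MO_C(n,L)$ with $g\ge4$ and $n\ge5$. The least degree of a rational curve
through a general point of $\M$ is $2n$ in the first case and $4n$ in the
second. The curves attaining it are exactly the symplectic, respectively
orthogonal, Hecke curves through that point.
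\end{theorem}

This is \cite[Theorems 1.1, 5.2 and 5.3]{CCL}, where $g\ge5$ is required in the
orthogonal case. The proof there uses Harder--Narasimhan filtrations adapted to
the form, Sun's degree formula and his lemmas on jumping lines, a case analysis
of elementary transformations, and two dimension counts. One count bounds the
degrees of isotropic subbundles, and the other shows that certain generic
isomorphisms are unique. Also, the family of bundles on which that proof rests
is constructed for curves along which the underlying vector bundle stays stable
\cite[Lemma 5.1]{CCL}.

We use none of these tools, and stability along the curve is a conclusion of
the argument. Throughout the paper we put
\[
\kappa=1\ \text{ in the symplectic case},\qquad
\kappa=2\ \text{ in the orthogonal case}.
\]
The proof has three steps.
\begin{enumerate}
\item By generic smoothness, a general $V$ in $\M$ is $(\kappa,\kappa)$-stable
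\emph{as a vector bundle}. This lets us set the form aside at first.
\item A rational curve of degree at most $2\kappa n$ through $[V]$ comes from a
vector bundle on $C\times\pp^1$. The first nonzero direct image on $C$ of its
twists is a subsheaf $W$ of colength at most $\kappa$ in every member of the
family. It follows that all members are stable and that their forms agree on
$W$.
\item The curve is now a family of Lagrangian submodules of a module of length
at most $2\kappa$. Such a family is either constant or of Hecke type.
\end{enumerate}

The plan of studying a bundle on $C\times\pp^1$ with a $(1,1)$-stable member is
Sun's. The first nonzero direct image is a classical tool for bundles on ruled
surfaces \cite{Br}, applied to rational curves in rank two by Castravet
\cite{Ca}. Step (1) is an analogue of Lange's bound for general vector bundles
\cite{Lange}. For isotropic subbundles, results of this kind are in
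\cite[Proposition 3.5]{BG} and \cite[Lemma 4.1]{CCL}. Whether a general point
of $\M$ is $(1,1)$-stable as a vector bundle was left open in the introduction
of \cite{CHH}. Our argument for it combines Ramanan's use of $E\cap E^\perp$
\cite[Proposition 4.2]{Ra} with the usual deformation theory of subbundles, as
in \cite{HN} and \cite{Ni}.

In \S\,\ref{moduli} we fix notation and state the general facts that we quote.
Step (1) is carried out in \S\,\ref{subbundles}. In \S\,\ref{hecke} we describe
the Hecke curves and carry out step (3). Step (2) and the proof of Theorem
\ref{main} are in \S\,\ref{minimal}.

\section{Moduli spaces of symplectic and orthogonal bundles}\label{moduli}

An $L$-valued \emph{symplectic} (resp.\ \emph{orthogonal}) bundle is a vector
bundle $V$ of rank $n$ with an everywhere nondegenerate skew-symmetric (resp.\
symmetric) form $\omega\colon V\otimes V\to L$. Rescaling $\omega$ does not
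change the isomorphism class of $(V,\omega)$. For a coherent sheaf $E$ on $C$,
put
\[
s(E)=\tfrac{\ell}{2}\rk E-\deg E .
\]
This is additive in exact sequences, and $s(E^*\otimes L)=-s(E)$ for $E$
locally free. Hence $s(V)=0$, and for a subsheaf $W\subset V$ of rank $n$ the
number $s(W)$ is the colength of $W$. For a subbundle $E\subset V$ we have
$V/E^\perp\cong E^*\otimes L$, so
\begin{equation}\label{perp}
s(E^\perp)=s(E).
\end{equation}

The pair $(V,\omega)$ is \emph{semistable} if $s(E)\ge0$ for all isotropic
subbundles $E$. The vector bundle $V$ is then semistable (see \cite{Ra}, or
\eqref{radical} below). Let $\M$ be $\MS_C(n,L)$ or a component of
$\MO_C(n,L)$. These moduli spaces are normal, so their irreducible and
connected components are the same. Forgetting the form gives a morphism
\[
f\colon \M\to SU:=SU_C(n,\tfrac12 n\ell).
\]

\begin{defn}\label{degree}
The \emph{degree} of a morphism $u\colon\pp^1\to\M$ is
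$\deg u=\deg\,(f\circ u)^*K^{-1}$, where $K$ is the canonical line bundle of
$SU$. The degree of a rational curve in $\M$ is that of its normalization map.
\end{defn}

\begin{defn}[{\cite[Definition 5.1]{NR}}]
Let $\delta\ge0$ be an integer. A vector bundle $V$ of rank $n$ and slope
$\ell/2$ is \emph{$(\delta,\delta)$-stable} if $s(E)>\delta$ for every
subbundle $E$ with $0<\rk E<n$. Passing to saturations, the same inequality
then holds for all subsheaves of these ranks.
\end{defn}

We quote three standard facts. Below, $\pi_1$ and $\pi_2$ are the projections
of a product $C\times B$, and $\ad V$ is the bundle of endomorphisms $\xi$ of
$V$ satisfying $\omega(\xi a,b)+\omega(a,\xi b)=0$.

\smallskip
\noindent\textbf{(F1)} There is a smooth scheme $T$ of finite type, carrying a
family of semistable symplectic or orthogonal bundles $V_t$, such that $T\to\M$
is surjective and the Kodaira--Spencer map to $H^1(C,\ad V_t)$ is surjective at
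every $t\in T$. One may take a smooth atlas of the moduli stack; see
\cite{Ramanathan} and \cite{So}.

\smallskip
\noindent\textbf{(F2)} The stable locus of $SU$ is the base of a principal
$\mathrm{PGL}_N$-bundle whose total space carries a tautological family
\cite[Corollary 4.3.5]{HL}. A family of semistable vector bundles on $C$
parametrized by a dense open subset of a smooth curve $B$ extends to such a
family parametrized by $B$ (Langton \cite{Langton}; see also
\cite[Theorem 2.B.1]{HL}).

\smallskip
\noindent\textbf{(F3)} Let $c=\gcd(n,\frac12n\ell)$, and let $F$ be a vector
bundle of rank $n/c$ and slope $g-1-\ell/2$. Then $K^{-1}\cong\vartheta^{2c}$,
where $\vartheta$ is the line bundle on $SU$ whose pull-back to the base of any
family $\V$ of semistable bundles is
$\big(\det R\pi_{2*}(\V\otimes\pi_1^*F)\big)^{-1}$
(Drezet--Narasimhan \cite{DN}; see also \cite[Theorem 8.1.5]{HL}).

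\section{Subbundles of a general bundle}\label{subbundles}

\begin{prop}\label{general}
Suppose that $n\ge3$ and $0\le\delta<\frac{n-1}{n}(g-1)$. Then the vector
bundle underlying a general point of $\M$ is $(\delta,\delta)$-stable.
\end{prop}

\begin{proof}
Let $(V,\omega)$ be semistable, let $E\subset V$ be a subbundle, and consider
the isotropic subbundle $M=E\cap E^\perp$. The sheaf $E+E^\perp$ lies in
$M^\perp$ and has the same rank. So \eqref{perp} gives
\begin{equation}\label{radical}
2s(E)=s(M)+s(E+E^\perp)\ \ge\ s(M)+s(M^\perp)=2s(M)\ \ge\ 0 .
\end{equation}
Suppose that $V$ is not $(\delta,\delta)$-stable. Replacing an offending
subbundle by $M$ when $M\neq0$, we find a subbundle $E$ of rank $r$, with
$0<r<n$ and $0\le s(E)\le\delta$, of one of two types:
\[
\text{(a)}\ \ E\cap E^\perp=0,\qquad\qquad \text{(b)}\ \ E\subset E^\perp .
\]

\emph{The bundle $N$.} For type (a), let $N=\sHom(E,V/E)$. For type (b), let
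$N\subset\sHom(E,V/E)$ consist of the maps $\varphi$ with
\begin{equation}\label{isotropy}
\omega(\varphi a,b)+\omega(a,\varphi b)=0\qquad\text{for all } a,b\in E .
\end{equation}
Restricting to $E$ and projecting to $V/E$ defines $\rho\colon\ad V\to N$. This
map is surjective on a general fiber. Indeed, for type (a) such a fiber of $V$
splits as $E\oplus E^\perp$, and $\varphi\colon E\to E^\perp$ is the image of
$\varphi$ minus its adjoint. For type (b), lift $\varphi$ to
$\widetilde\varphi\colon E\to V$. By \eqref{isotropy}, the pairing
$\omega(\widetilde\varphi\,\cdot,\cdot)$ on $E\times V$ extends to a form on
$V$ whose symmetry is opposite to that of $\omega$. This form is
$\omega(\xi\,\cdot,\cdot)$ for some $\xi\in\ad V$, and $\rho(\xi)=\varphi$.
Since $C$ is a curve and the cokernel of $\rho$ is torsion,
\begin{equation}\label{onto}
H^1(\rho)\colon H^1(C,\ad V)\to H^1(C,N)\quad\text{is surjective.}
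\end{equation}

Next we bound the slope $\mu(N)$. For type (a), and for type (b) with $\omega$
symplectic and $r=1$, we have $N=\sHom(E,V/E)$, which has slope
$\frac{n}{r(n-r)}s(E)$. In the remaining cases, use the exact sequence
\[
0\to\sHom(E,E^\perp/E)\to N\to G\otimes L\to0 ,
\]
where $G=\Sym^2E^*$ if $\omega$ is symplectic and $G=\wedge^2E^*$ if $\omega$
is orthogonal. When nonzero, the outer terms have slopes $s(E)/r$ and
$2s(E)/r$. They are not both zero, since $n\ge3$. Either $r\ge2$ or $G=0$, so
$\mu(N)\le s(E)$. Thus in every case $\mu(N)\le\frac{n}{n-1}\delta<g-1$, and
Riemann--Roch gives
\begin{equation}\label{nonzero}
H^1(C,N)\ne0 .
\end{equation}

\emph{Deformations.} Take $T$ as in (F1). There are finitely many
possibilities for the type, rank and degree of $E$. For each of them, the pairs
$(t,E\subset V_t)$ form a locally closed subset $Z$ of a relative Quot scheme,
which we give the reduced structure. We claim that the image of $Z$ in $T$ is
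nowhere dense.

If not, generic smoothness provides a point $(t,E)$ at which $Z\to T$ is
surjective on tangent spaces. Write $V=V_t$. By (F1), every class in
$H^1(C,\ad V)$ is then the class of a first order deformation $V_\epsilon$ of
$(V,\omega)$ in which $E$ extends to a subbundle $E_\epsilon$, isotropic for
type (b). On an affine cover $\{U_i\}$ of $C$, identify $V_\epsilon$
isometrically with the trivial deformation. The transition maps are
$1+\epsilon\xi_{ij}$, where the cocycle $(\xi_{ij})$ represents the given
class. Over $U_i$, the subbundle $E_\epsilon$ is the graph of
$\epsilon\varphi_i$ for some $\varphi_i\colon E\to V/E$. For type (b), its
isotropy is exactly \eqref{isotropy}. So for both types $\varphi_i$ is a
section of $N$. The graphs glue, which means that
$\rho(\xi_{ij})=\varphi_i-\varphi_j$. Hence $H^1(\rho)=0$, contradicting
\eqref{onto} and \eqref{nonzero}.

By the claim, $V_t$ is $(\delta,\delta)$-stable for $t$ in a dense open subset
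of $T$. The image of this subset in $\M$ is dense and constructible, so it
contains a dense open set.
\end{proof}

We will also need the following observation, which goes back to
\cite[\S\,5]{NR}.

\begin{lemma}\label{stable}
Suppose that vector bundles $V$ and $V'$ have a common subsheaf $W$ of colength
$m\le\kappa$ in each. If $V$ is $(\kappa,\kappa)$-stable, then $V'$ is stable.
\end{lemma}

\begin{proof}
Let $E\subset V'$ with $0<\rk E<n$. Then $E\cap W$ is a subsheaf of $V$ of the
same rank as $E$, and $s(E)\ge s(E\cap W)-m>\kappa-m\ge0$.
\end{proof}

\section{Hecke curves}\label{hecke}

In this section $(V,\omega)$ is a point of $\M$ such that $V$ is
$(\kappa,\kappa)$-stable.

\subsection{Self-dual lattices}
Let $\eta$ be the generic point of $C$. A \emph{lattice} is a coherent subsheaf
of rank $n$ of the constant sheaf $V_\eta$. The \emph{dual} of a lattice $W$ is
the lattice
\[
W^\vee=\{v\in V_\eta : \omega(v,W)\subset L\}\ \cong\ W^*\otimes L .
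\]
Duality is an involution which reverses inclusions and preserves colengths. A
lattice is self-dual precisely when $\omega$ makes it an $L$-valued symplectic
or orthogonal bundle.

Let $W\subset V$ be a lattice of colength $m$, and put $Q=W^\vee/W$. We view
$Q$ as a module of length $2m$ over the semilocal ring $A$ of $C$ at the
support of $Q$. The form $\omega$ induces a nondegenerate $A$-bilinear pairing
\[
\langle\ ,\ \rangle\colon Q\times Q\to L_\eta/(L\otimes A)
\]
with the same symmetry. Via $V'\mapsto V'/W$, the self-dual lattices
$V'\supset W$ correspond to the submodules $S\subset Q$ with $S^\perp=S$. These
form a closed subset $X_W$ of the Grassmannian of $m$-dimensional subspaces of
the vector space $Q$.

\subsection{Symplectic and orthogonal Hecke curves}
Let $x\in C$, with maximal ideal $\fm_x$ and local parameter $z$. The lattices
between $V(-x)$ and $V$ are the sheaves
\[
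V^\Theta=\ker\big(V\to V|_x/\Theta^\perp\big)
\]
for subspaces $\Theta\subset V|_x$, and $V^\Theta$ has colength $\dim\Theta$.
Near $x$, its dual consists of the sections $z^{-1}v$ with $v\in V$ and
$v(x)\in\Theta$. Therefore
\begin{equation}\label{killed}
\fm_x\cdot\big((V^\Theta)^\vee/V^\Theta\big)=0
\quad\Longleftrightarrow\quad \Theta\subset\Theta^\perp .
\end{equation}

Now let $\Theta$ be isotropic of dimension $\kappa$, and take $W=V^\Theta$. By
\eqref{killed}, $Q$ is a symplectic plane or a four-dimensional orthogonal
space, and $X_W$ is the set of its Lagrangian subspaces. So $X_W$ is either the
line $\pp(Q)$, or the disjoint union of two lines, the rulings of a quadric
surface. Let $\pp^1_\Theta$ be the line containing $V/W$. The tautological
subbundle on it is $\cO(-1)^{\oplus\kappa}$. (In the orthogonal case, one can
write $Q=\cc^2\otimes\cc^2$ so that the ruling consists of the planes
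$\cc^2\otimes v$.) The preimage $\cH$ of this subbundle in $\pi_1^*W^\vee$ is a
vector bundle on $C\times\pp^1_\Theta$, and there is an exact sequence
\begin{equation}\label{family}
0\to\pi_1^*W\to\cH\to\cO_{\{x\}\times\pp^1_\Theta}(-1)^{\oplus\kappa}\to0 .
\end{equation}
The members of the family $\cH$ are the self-dual lattices parametrized by
$\pp^1_\Theta$. They are stable by Lemma \ref{stable}, so they define a
morphism
\[
h_\Theta\colon\pp^1_\Theta\to\M .
\]

\begin{defn}
The image of $h_\Theta$ is the \emph{symplectic} or \emph{orthogonal Hecke
curve} through $[V]$ attached to $\Theta$.
\end{defn}

These are the curves of \cite[\S\S\,4.2, 4.3]{CCL}. There a self-dual lattice
$V'$ appears as the dual bundle of the subsheaf $V'\otimes L^*$ of
$W^\vee\otimes L^*=W^*$. In the symplectic case, the line $\Theta$ is recorded
there by a linear functional with kernel $\Theta^\perp$.

\subsection{A characterization of Hecke curves}

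\begin{lemma}\label{lattices}
Let $W\subset V$ be a lattice of colength $m\le\kappa$, and let
$\gamma\colon\pp^1\to X_W$ be a nonconstant morphism whose image contains
$V/W$. Then $W=V^\Theta$ for an isotropic subspace $\Theta$ of dimension
$\kappa$ in some fiber of $V$, and $\gamma$ maps onto $\pp^1_\Theta$.
\end{lemma}

\begin{proof}
The second assertion follows from the first, since $\pp^1_\Theta$ is a
connected component of $X_W$. In the symplectic case, $m=1$ because $\gamma$ is
nonconstant. So $W=V^\Theta$ for a line $\Theta$, and every line is isotropic.

In the orthogonal case, write $\gamma(t)=S_t=V_t/W$. We claim that no $S_t$ is
a cyclic $A$-module. Otherwise, extend a generator to a local section
$e(t)\in S_t$, regarded as a function with values in $Q$. By semicontinuity,
$Ae(t)=S_t$ for $t$ in a nonempty open set. The pairing is symmetric, so
differentiating $\langle e(t),e(t)\rangle=0$ gives
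$\langle e'(t),e(t)\rangle=0$. That is,
\[
e'(t)\in S_t^\perp=S_t .
\]
Thus the sections $ae(t)$, for $a\in A$, span $S_t$ and have derivatives in
$S_t$. So the differential of $\gamma$ vanishes on an open set. This is
impossible, which proves the claim.

A noncyclic $A$-module of length at most two is isomorphic to
$\cc_x^{\oplus2}$ for some $x$. Hence $m=2$, and the finitely many closed sets
$\{t:\fm_xS_t=0\}$, for $x$ in the support of $Q$, cover $\pp^1$. So a single
$\fm_x$ kills every $S_t$. In particular, $W=V^\Theta$ for a plane
$\Theta\subset V|_x$.

The same argument applies to the lattice $\bigcap_tV_t\supset W$ in place of
$W$, and shows that it also has colength two. So $W=\bigcap_tV_t$, and dually
$W^\vee=\sum_tV_t$. Thus $Q=\sum_tS_t$ is killed by $\fm_x$, and $\Theta$ is
isotropic by \eqref{killed}.
\end{proof}

\section{Minimal rational curves}\label{minimal}

\subsection{Degree of a rational curve}
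For a vector bundle $\V$ on $C\times\pp^1$, write $V_t=\V|_{C\times\{t\}}$ and
$\V(j)=\V\otimes\pi_2^*\cO(j)$. For every $t$ and $j$, restriction to
$C\times\{t\}$ gives an exact sequence
\begin{equation}\label{restrict}
0\to\pi_{1*}\V(j-1)\to\pi_{1*}\V(j)\to V_t .
\end{equation}

\begin{lemma}\label{formula}
Let $u\colon\pp^1\to\M$ be a morphism such that the image of $f\circ u$ meets
the stable locus of $SU$. Then $f\circ u$ is induced by a vector bundle $\V$ on
$C\times\pp^1$ with all $V_t$ semistable. For any such $\V$,
\[
\deg u\ \ge\ 2n\cdot s(\pi_{1*}\V),
\]
and equality holds if $R^1\pi_{1*}\V=0$.
\end{lemma}

\begin{proof}
By Tsen's theorem, the pull-back of the $\mathrm{PGL}_N$-bundle in (F2) has a
rational section. This gives a family inducing $f\circ u$ on a dense open
subset of $\pp^1$. Extend it by Langton's theorem. The extension induces
$f\circ u$ everywhere, because $SU$ is separated.

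Choose $j\ge0$ with $R^1\pi_{1*}\V(j)=0$, and apply (F3) to $\V(j)$, which also
induces $f\circ u$. The complex $R\pi_{2*}(\V(j)\otimes\pi_1^*F)$ on $\pp^1$
has rank $\chi(V_t\otimes F)=0$, so its degree equals its Euler characteristic.
Hence
\begin{align*}
\deg u&=-2c\,\chi\big(C\times\pp^1,\ \V(j)\otimes\pi_1^*F\big)\\
&=-2c\,\chi\big(C,\ \pi_{1*}\V(j)\otimes F\big)
\ =\ 2n\cdot s\big(\pi_{1*}\V(j)\big),
\end{align*}
where the last step is Riemann--Roch on $C$. Every subsheaf of $V_t$ has
$s\ge0$, so \eqref{restrict} shows that $s(\pi_{1*}\V(i))$ is nondecreasing in
$i$. The inequality and the case of equality both follow.
\end{proof}

\subsection{Minimality of Hecke curves}

\begin{theorem}\label{precise}
Let $(V,\omega)$ be a point of $\M$ such that $V$ is $(\kappa,\kappa)$-stable.
\begin{enumerate}
\item Each $h_\Theta$ has degree $2\kappa n$.
\item If $u\colon\pp^1\to\M$ is a nonconstant morphism with $u(0)=[V]$ and
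$\deg u\le2\kappa n$, then $u=h_\Theta\circ\gamma$ for some $\Theta$ and some
isomorphism $\gamma\colon\pp^1\to\pp^1_\Theta$.
\item Each $h_\Theta$ is birational onto its image.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{family}, we have $\pi_{1*}\cH=V^\Theta$ and $R^1\pi_{1*}\cH=0$.
Since $s(V^\Theta)=\kappa$, Lemma \ref{formula} gives
$\deg h_\Theta=2\kappa n$.

\smallskip
(2) Take $\V$ as in Lemma \ref{formula}. As $V$ is stable, we may identify
$V_0$ with $V$. The torsion-free sheaf $\pi_{1*}\V(j)$ is zero for $j\ll0$ and
nonzero for $j\gg0$. After twisting $\V$, we may therefore assume that
\[
\pi_{1*}\V(-1)=0\qquad\text{and}\qquad W:=\pi_{1*}\V\ne0 .
\]
By \eqref{restrict}, the natural map $\pi_1^*W\to\V$ embeds $W$ in every $V_t$.
By Lemma \ref{formula}, $s(W)\le\kappa$. Since $V$ is $(\kappa,\kappa)$-stable,
$W$ must have rank $n$, so it has colength $s(W)\le\kappa$ in every $V_t$. By
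Lemma \ref{stable}, every $V_t$ is stable. Moreover, the restriction $\V_\eta$
of $\V$ to the generic fiber of $\pi_1$ is trivial: it is a sum of $n$ line
bundles with $h^0(\V_\eta(-1))=0$ and $h^0(\V_\eta)=n$.

We now bring back the forms. Being stable, $V_t$ is the vector bundle
underlying $u(t)$, and the form of $u(t)$ spans $\Hom(V_t,V_t^*\otimes L)$. As
in \cite[Lemma 5.1]{CCL}, these lines fit together. Namely, by Grauert's
theorem they are the fibers of a line bundle
$\pi_{2*}\sHom(\V,\V^*\otimes\pi_1^*L)\cong\cO(-d)$. Evaluation gives a map
\[
\Omega\colon\V\to\V^*(d)\otimes\pi_1^*L
\]
which on each $C\times\{t\}$ is a nonzero multiple of the form of $u(t)$. So
$\Omega$ is an isomorphism, and $d=0$ because $\V_\eta$ is trivial. The
restriction of the form $\Omega$ to $\pi_1^*W$ is then a section of
$\pi_1^*(W^*\otimes W^*\otimes L)$, hence independent of $t$. After scaling
$\Omega$, it equals $\omega|_W$.

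Identify the generic fiber of each $V_t$ with $V_\eta$ by means of $W$. Then
the $V_t$ are self-dual lattices containing $W$, and $u(t)=[(V_t,\omega)]$. The
composition
\[
\V\xrightarrow{\ \Omega\ }\V^*\otimes\pi_1^*L\longrightarrow
\pi_1^*(W^*\otimes L)=\pi_1^*W^\vee
\]
restricts on each $C\times\{t\}$ to the inclusion $V_t\subset W^\vee$. So its
cokernel is flat over $\pp^1$, and $\gamma(t)=V_t/W$ defines a morphism
$\gamma\colon\pp^1\to X_W$. It is nonconstant because $u$ is. By Lemma
\ref{lattices}, $\gamma$ maps onto some $\pp^1_\Theta$, and
$u=h_\Theta\circ\gamma$. By (1) we get $\deg u=2\kappa n\deg\gamma$, which
forces $\deg\gamma=1$.

\smallskip
(3) By (1), $h_\Theta$ is nonconstant. By L\"uroth's theorem, it factors as
$u\circ\nu$, where $u\colon\pp^1\to\M$ is the normalization of its image. Parts
(1) and (2) give $\deg u\ge2\kappa n=\deg u\cdot\deg\nu$, so $\deg\nu=1$.
\end{proof}

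\begin{proof}[Proof of Theorem \ref{main}]
The number $\frac{n-1}{n}(g-1)$ is at least $\frac32$ in the symplectic case
and at least $\frac{12}{5}$ in the orthogonal case, so it exceeds $\kappa$. By
Proposition \ref{general}, a general point $[V]$ of $\M$ satisfies the
hypothesis of Theorem \ref{precise}. By parts (1) and (3) of that theorem, the
Hecke curves through $[V]$ are rational curves of degree $2\kappa n$. By part
(2), every other rational curve through $[V]$ has larger degree.
\end{proof}

\end{document}
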